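\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,a4wide,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Comod}{\mathsf{Comod}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}

\begin{document}

\title[Comodule categories over flat Hopf algebroids]{An intrinsic characterisation of comodule categories over flat Hopf algebroids}
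\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that four internal conditions characterise, among Grothendieck tensor categories, the categories of comodules over locally finite flat commutative Hopf algebroids. These include the categories of quasi-coherent sheaves on all quasi-compact algebraic stacks with affine diagonal. This answers, in the locally finite case, a question of Lurie, and extends Deligne's criterion for Tannakian categories to arbitrary characteristic and to categories without enough dualisable objects. The resolution property is replaced by a condition on trace-class morphisms, which we prove for every flat Hopf algebroid. We also obtain a recognition theorem for arbitrary flat Hopf algebroids in terms of fibre functors, and single out the categories which come from algebraic stacks of finite type.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
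\tableofcontents

\section{Introduction}

\subsection{Aims and objectives}
A Morita theory has to answer two questions: when do two objects have the same category of representations, and which categories occur? For flat commutative Hopf algebroids, El Kaoutit and Kowalzig \cite[Thm.~A]{EK} answer the first one: two of them have equivalent symmetric monoidal categories of comodules if and only if they are weakly equivalent. In geometric terms, flat Hopf algebroids present quasi-compact fpqc-algebraic stacks with affine diagonal. By the Tannaka duality of Lurie \cite{Lur}, in the form proved by Stefanich \cite[Thm.~1.0.3]{Ste}, morphisms of such stacks are the same as tensor functors between their categories of quasi-coherent sheaves.

This article is about the second question. It was raised in \cite{Lur}, where it is remarked that it seems very difficult to say anything about the essential image of this embedding.

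For rigid abelian categories over a field of characteristic zero, the answer is Deligne's theorem \cite[Thm.~7.1]{Del1}: every object must have a vanishing exterior power. Over fields of positive characteristic this is not sufficient, and criteria were found by Coulembier \cite{Cou} and by Coulembier, Etingof, and Ostrik \cite{CEO}. The work closest to ours is that of Sch\"appi, who treats categories \emph{generated by dualisable objects}. For these he proves a recognition theorem which assumes a fibre functor \cite[Thm.~1.6]{Sch1}, an intrinsic criterion over $\mathbb{Q}$-algebras \cite[Thm.~1.4]{Sch2}, and a variant over any ring which is based on the notions of locally free object and locally split epimorphism \cite{Sch3}.

Generation by dualisable objects is the Adams condition of topology \cite[\S1.4]{Hov} and the resolution property of geometry. It fails for some algebraic stacks with affine diagonal, see \cite[Ex.~3.12]{EHKV} and \cite{Tot}, and the absence of any recognition result without it is pointed out in \cite[\S2.2]{Sch2}. Our aim is an intrinsic criterion which needs neither this hypothesis nor one on the characteristic.

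By a \emph{tensor category} we mean a Grothendieck abelian category with a symmetric monoidal structure $(\ot,\one)$ that preserves colimits in each variable. A \emph{tensor functor} is a colimit preserving strong symmetric monoidal functor. Symmetric and exterior powers $S^n$, $\Lambda^n$ are defined in \S\ref{ssec:powers}.

\begin{definition}\label{def:main}\
\begin{enumerate}[(i)]
\item A morphism $f\colon Y\to X$ in a tensor category is \emph{trace-class} if there are an object $U$ and morphisms $b\colon Y\ot U\to\one$ and $t\colon\one\to U\ot X$ such that $f=(b\ot X)\circ(Y\ot t)$.
\item The \emph{determinant} $\delta\colon\Lambda^dX\to X^{\ot d}\subseteq (SX)^{\ot d}$ is induced by antisymmetrisation. We say that $X$ has \emph{rank} $d$ if $\Lambda^{d+1}X=0$ and $\delta$ is not nilpotent in the algebra $(SX)^{\ot d}$, that is, $\delta^n\colon(\Lambda^dX)^{\ot n}\to(S^nX)^{\ot d}$ is nonzero for all $n\geq1$.
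\item A flat Hopf algebroid $(A,\cH)$ is \emph{locally finite} if every comodule is the union of its subcomodules that are finitely generated over $A$.
\end{enumerate}
\end{definition}

Local finiteness holds if $A$ is noetherian, if $(A,\cH)$ is Adams \cite[\S1.4]{Hov}, and if $(A,\cH)$ presents an algebraic stack in the sense of Artin \cite{Ryd}.

\subsection{Main results}
Our main result is the following.

\begin{mainthm}\label{thm:A}
A tensor category $\sC$ is tensor equivalent to the category of comodules over a locally finite flat Hopf algebroid if and only if the following conditions hold.
\begin{enumerate}
\item[\textup{(T1)}] $\sC$ is generated by finitely generated objects, and $\one$ is finitely generated.
\item[\textup{(T2)}] Every finitely generated object is the target of a trace-class epimorphism.
\item[\textup{(T3)}] Every nonzero finitely generated object has a rank.
\item[\textup{(T4)}] If $f$ is trace-class, then so are $S^nf$ and $\Lambda^nf$ for all $n$.
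\end{enumerate}
If $\sC$ is $\mathbb{Q}$-linear, then \textup{(T4)} is automatic, and \textup{(T3)} may be replaced by the condition that every finitely generated object has a vanishing exterior power.
\end{mainthm}

By \cite[Thm.~A]{EK}, the Hopf algebroid is unique up to weak equivalence. None of the four conditions can be omitted, as we show in the Appendix.

Condition (T2) takes the place of the resolution property. In a suitable form it holds for every flat Hopf algebroid, and this gives a recognition theorem without local finiteness.

\begin{mainthm}\label{thm:B}
Let $A$ be a commutative ring. A tensor functor $\omega\colon\sC\to\Mod_A$ is equivalent to the forgetful functor of the category of comodules over a flat Hopf algebroid $(A,\cH)$ if and only if
\begin{enumerate}[\upshape(i)]
\item $\Hom(\one,-)$ preserves filtered colimits,
\item every object of $\sC$ is a sum of images of trace-class morphisms, and
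\item $\omega$ is faithful and exact.
\end{enumerate}
\end{mainthm}

We do not know an intrinsic substitute for $\omega$ when local finiteness fails, as it does in Example~\ref{ex:interval}.

Finally, we isolate the algebraic stacks of finite type. For a $\Bbbk$-linear tensor category $\sC$ and a $\Bbbk$-algebra $R$, let $\sX_\sC(R)$ be the groupoid of $\Bbbk$-linear tensor functors $\sC\to\Mod_R$.

\begin{mainthm}\label{thm:C}
Let $\Bbbk$ be a noetherian G-ring, for instance a field or $\mathbb{Z}$. A $\Bbbk$-linear tensor category $\sC$ is equivalent to the category of quasi-coherent sheaves on an algebraic stack of finite type over $\Bbbk$ with affine diagonal if and only if it satisfies \textup{(T1)--(T4)} and $\sX_\sC$ preserves filtered colimits.
\end{mainthm}

The outline of the proof of Theorem~\ref{thm:A} is that of Deligne and Sch\"appi: one constructs a faithfully flat algebra in $\sC$ over which epimorphisms onto $\one$ split and all objects are generated by sections. Their algebras are built from duals, which are no longer at our disposal. Instead, we iterate (T2) to get an \emph{inverse} sequence of trace-class epimorphisms. Applying the internal hom into $\one$ gives a direct sequence with flat colimit, and this colimit serves to adjoin a generic section to a non-dualisable object (\S\ref{ssec:generic}). Finitely many generic sections generate once a certain Fredholm determinant is inverted (\S\ref{ssec:cover}). Faithfulness can be tested modulo the maximal ideals of $\one$, where the category turns out to be rigid (\S\ref{sec:residue}).

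Trace-class morphisms are the nuclear morphisms of Higgs and Rowe \cite{HR}. Their use as a substitute for dualisable objects is borrowed from the theory of rigid $\infty$-categories, see \cite{Ram} and the references there. For multilinear algebra in tensor categories, compare \cite{Bra}.

\section{Tensor categories and trace-class morphisms}
In this section we fix notation and collect the formal facts needed later.

\subsection{Conventions}
Rings, algebras, and Hopf algebroids are commutative. In a tensor category $\sC$ we write $[X,Y]$ for the internal hom, $X^\vee=[X,\one]$, and $\Gamma=\Hom(\one,-)$. Elements of $\Gamma(X)$ are called \emph{sections}, and subobjects of $\one$ are called \emph{ideals}.

An object is \emph{finitely generated} if, whenever it is a directed union of subobjects, it equals one of them. Such objects form a set up to isomorphism. Under (T1), every proper ideal lies in a maximal one, and an epimorphism onto a finitely generated object remains epic on some finitely generated subobject of its source.

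An object $F$ is \emph{flat} if $F\ot-$ is exact, and \emph{faithfully flat} if this functor is also faithful. The modules over an algebra $E$ in $\sC$ form a tensor category $\sC_E$. For $c\in\Gamma(E)$, the algebra $E[c^{-1}]$ is the colimit of $E\xrightarrow{c}E\xrightarrow{c}\cdots$. Localisations and arbitrary tensor products of flat algebras are flat, being filtered colimits of flat objects.

We write morphisms as formulae in variables. Every variable occurs exactly once in each summand, so that a formula denotes a morphism built from the given ones and the symmetry. A morphism $t$ with values in $U\ot X$ is written $t'\ot t''$, in the manner of Sweedler's notation.

\subsection{Symmetric and exterior powers}\label{ssec:powers}
Let $\sigma$ be the symmetry of $X\ot X$. We let $SX=\bigoplus S^nX$ and $\Lambda X=\bigoplus\Lambda^nX$ be the quotients of the tensor algebra by the two-sided ideals generated by $\operatorname{im}(1-\sigma)$ and $\ker(1-\sigma)$, respectively. The functor $S$ commutes with filtered colimits and with all tensor functors, and $\Lambda$ commutes with exact tensor functors. For a module over a ring, $\Lambda^nX$ is a quotient of the usual exterior power, and the two agree if $X$ is flat or $2$ is invertible.

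The antisymmetriser of $X^{\ot n}$ factors through $\Lambda^nX$, and hence vanishes if $\Lambda^nX=0$. There is a natural morphism
$$
\Delta\colon\Lambda^{k}X\to\Lambda^{k-1}X\ot X,\qquad x_1\wedge\dots\wedge x_k\mapsto\sum_i(-1)^{k-i}\,x_1\wedge\dots\widehat{x_i}\dots\wedge x_k\ot x_i .
$$
Indeed, on a relation in positions $j,j+1$, the summands $i=j$ and $i=j+1$ cancel, and the others vanish. With $\Delta z=z'\ot z''$, understood to be zero in degree zero, we have
\begin{equation}\label{eq:delta}
\Delta(z\wedge x)=z\ot x-(z'\wedge x)\ot z''.
\end{equation}

\subsection{Trace-class morphisms}
We call $(U,b,t)$ as in Definition~\ref{def:main} a \emph{witness} for $f\colon Y\to X$, so that $f(y)=b(y,t')\,t''$. One can always take $U=Y^\vee$ with the evaluation. Then $f^\vee(\varphi)=\varphi(t'')\,t'$, so $f^\vee$ is trace-class too. Trace-class morphisms are stable under finite direct sums, composition with arbitrary morphisms, tensor products, and tensor functors. An object is dualisable if and only if its identity is trace-class.

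\begin{lemma}\label{lem:tc}\
\begin{enumerate}[\upshape(i)]
\item Let $(F_i)$ be a filtered system such that every $F_i$ is the source of a trace-class transition map. Then $\varinjlim F_i$ is flat.
\item If $\one$ is finitely generated, then so is the target of any trace-class epimorphism. In particular, so is any dualisable object.
\item Assume \textup{(T1)} and \textup{(T2)}. If $F$ is flat and $F\ot(\one/\fm)\neq0$ for every maximal ideal $\fm$, then $F$ is faithfully flat.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i): let $M'\subseteq M$, let $f\colon Y\to X$ have witness $(U,b,t)$, and let $K$ be the kernel of $Y\ot M'\to Y\ot M$. The morphism $K\ot U\to M'$ given by $b$ is zero, because its composite with $M'\subseteq M$ is zero. Hence $f\ot M'$ vanishes on $K$. So the kernels of $F_i\ot M'\to F_i\ot M$ have colimit zero.

Part (ii): let $f$ be epic and $X=\bigcup X_i$ a directed union. Then $t$ factors through the image of some $U\ot X_i$, and so vanishes in $U\ot(X/X_i)$. Thus $Y\to X/X_i$ is zero, and $X=X_i$.

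Part (iii): by flatness, it suffices to show that $F\ot X\neq0$ for nonzero finitely generated $X$. Let $(U,b,t)$ witness an epimorphism onto $X$. Then $t\neq0$, so $\ker t$ lies in a maximal ideal $\fm$. The subobject $F\ot(\one/\ker t)$ of $F\ot U\ot X$ maps onto $F\ot(\one/\fm)\neq0$.
\end{proof}

\subsection{Affine covers}
An \emph{affine cover} of $\sC$ is a faithfully flat algebra $E$ which is a finitely generated projective generator of $\sC_E$. Finite generation is automatic if $\one$ is finitely generated. The next lemma is standard, compare \cite[\S7]{Del1} and \cite{Sch2}.

\begin{lemma}\label{lem:descent}
Let $E$ be an algebra in $\sC$.
\begin{enumerate}[\upshape(i)]
\item If $E\ot\pi$ splits in $\sC_E$ for every epimorphism $\pi\colon Z\to\one$, then $E$ is projective in $\sC_E$. Under \textup{(T1)}, it is enough to consider finitely generated $Z$.
\item If $E$ is an affine cover, then $A=\Gamma(E)$ and $\cH=\Gamma(E\ot E)$ form a flat Hopf algebroid, and $\Gamma(E\ot-)$ induces a tensor equivalence $\sC\simeq\Comod_\cH$.
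\end{enumerate}
\end{lemma}

\begin{proof}
Part (i): pull back an epimorphism $M\to E$ of modules along $\one\to E$, to obtain an epimorphism $\pi\colon Z\to\one$. A splitting of $E\ot\pi$, followed by $E\ot Z\to M$, splits $M\to E$. Under (T1) we may shrink $Z$ to a finitely generated subobject.

Part (ii): by the Gabriel--Mitchell theorem, the tensor functor $E\ot_A-\colon\Mod_A\to\sC_E$ is an equivalence with inverse $\Gamma$. In particular, $\Gamma$ preserves tensor products over $E$, and so it turns the cogroupoid $(E,E\ot E)$ into a Hopf algebroid. This is flat because $E\ot E$ is flat in $\sC_E$. The faithful exact functor $E\ot-\colon\sC\to\sC_E$ is comonadic by Beck's theorem, and its comonad $-\ot_E(E\ot E)$ corresponds to $-\ot_A\cH$.
\end{proof}

\section{Comodules over flat Hopf algebroids}
In this section we prove Theorem~\ref{thm:B} and the necessity of the conditions in Theorem~\ref{thm:A}.

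\subsection{A substitute for the resolution property}
Let $(A,\cH)$ be a flat Hopf algebroid, $\sC=\Comod_\cH$, and $\omega\colon\sC\to\Mod_A$ the forgetful functor. Recall that $\omega$ is faithful and exact, with right adjoint $N\mapsto N\ot_A\cH$. The functor $\Gamma$ of coinvariants preserves filtered colimits. Write $E$ for $\cH$, regarded as an algebra in $\sC$. By faithfully flat descent, $\Gamma\colon\sC_E\to\Mod_A$ is a tensor equivalence, $\Gamma(E\ot-)\cong\omega$, and the sequence
\begin{equation}\label{eq:amitsur}
0\to\one\to E\xrightarrow{\ \partial\ }E\ot E
\end{equation}
is exact, where $\partial$ is the difference of the two inclusions.

\begin{proposition}\label{prop:enough}
For every comodule $X$ and every $x\in\omega X$, there is a trace-class morphism of comodules $Y\to X$ whose image contains $x$.
\end{proposition}

\begin{proof}
Call a morphism of comodules \emph{small} if the underlying linear map factors through a finitely presented $A$-module. Every comodule $U$ is a filtered colimit of comodules $U_\alpha$ with $U_\alpha\to U$ small. To see this, write $\omega U=\varinjlim N_\alpha$ with $N_\alpha$ finitely presented, and let $U_\alpha$ be the fibre product of the coaction $U\to\omega U\ot_A\cH$ and of $N_\alpha\ot_A\cH\to\omega U\ot_A\cH$. The colimit of the $U_\alpha$ is $U$, and $\omega U_\alpha\to\omega U$ factors through $N_\alpha$ by adjunction.

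Regard $x$ as a section of $E\ot X$. Since $\Gamma(-\ot X)$ preserves filtered colimits, we find small morphisms $U_0\to U_1\to U_2=E$ and a lift $t\in\Gamma(U_0\ot X)$ of $x$. Let $j\colon U_0\to E$ be the composite. For comodules $U$ and $M$, consider the natural map
$$
\theta_{U,M}\colon\Gamma([U,M]\ot E)\longrightarrow\Hom(U,M\ot E).
$$
We claim that $j$ lies in the image of $\theta_{U_0,\one}$.

If $M$ is an $E$-module, the equivalence $\sC_E\simeq\Mod_A$ identifies $\theta_{U,M}$ with the canonical map
$$
\Hom_A(N,\Gamma M)\ot_A\omega E\longrightarrow\Hom_A(N,\Gamma M\ot_A\omega E)
$$
for $N=\omega U$. As $\omega E$ is flat, this map is bijective for finitely presented $N$. Hence restriction along a small morphism kills both the kernel and the cokernel of $\theta_{U,M}$.

The restriction to $U_1$ of $U_2=\one\ot E\to E\ot E$ is therefore of the form $\theta_{U_1,E}(\eta)$. By \eqref{eq:amitsur}, $\partial\eta$ lies in the kernel of $\theta_{U_1,E\ot E}$, and so it vanishes on $U_0$. Since $\Gamma([U_0,-]\ot E)$ is left exact, the restriction of $\eta$ to $U_0$ comes from some $\eta_0\in\Gamma(U_0^\vee\ot E)$. As $\one\ot E\to E\ot E$ is monic, $\theta_{U_0,\one}(\eta_0)=j$. This proves the claim.

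Now $f\colon U_0^\vee\to X$, $\varphi\mapsto\varphi(t')\,t''$, is trace-class, and it sends $\eta_0\in\omega(U_0^\vee)$ to $(j\ot X)\circ t=x$.
\end{proof}

\subsection{Recognition by means of a fibre functor}
We can now characterise the forgetful functors of all flat Hopf algebroids.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The conditions are necessary by Proposition~\ref{prop:enough} and the facts recalled before it.

Conversely, assume (i)--(iii). By (ii), every element of $\omega Y$ is hit by some trace-class morphism into $Y$. Closing up in countably many steps, choose a small full subcategory $\sC_0$ which contains $\one$ and a generator, is stable under finite limits and $\ot$, and contains such a morphism for each $Y\in\sC_0$ and $y\in\omega Y$. Let $I$ be the category of these pairs $(Y,y)$. It is cofiltered because $\omega$ is exact. For any $X\in\sC$, evaluation at $y$ gives a map
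$$
\varinjlim_{(Y,y)\in I^{\mathrm{op}}}\Hom(Y,X)\longrightarrow\omega X .
$$
It is surjective because $\sC_0$ contains the finite powers of a generator. It is injective by the same argument, applied to the kernel of a morphism $Y\to X$ that kills $y$.

Put $E=\varinjlim_{I^{\mathrm{op}}}Y^\vee$. The morphisms $Y^\vee\ot Y_1^\vee\to(Y\ot Y_1)^\vee$ make $E$ an algebra, which is flat by Lemma~\ref{lem:tc}(i). If $Y_1\to Y$ is a trace-class morphism in $I$ with witness $t\in\Gamma(Y_1^\vee\ot Y)$, then $\varphi\mapsto t'\ot\varphi(t'')$ is a map $\Hom(Y,X)\to\Gamma(Y_1^\vee\ot X)$. Its composites with the canonical maps $\Gamma((-)^\vee\ot X)\to\Hom(-,X)$, on either side, are the transition maps. Using (i), we obtain
$$
\Gamma(E\ot X)\cong\varinjlim\Gamma(Y^\vee\ot X)\cong\varinjlim\Hom(Y,X)\cong\omega X,
$$
compatibly with tensor products of sections.

It follows that $E$ is faithfully flat and splits every epimorphism onto $\one$. So $E$ is projective in $\sC_E$. Let $f\colon Y\to X$ have witness $(U,b,t)$. In $\Gamma(E\ot U\ot X)\cong\omega U\ot_A\omega X$, the section $t$ becomes a finite sum $\sum u_i\ot x_i$, and the image of $E\ot f$ lies in the submodule generated by the $x_i$. By (ii), every $E\ot X$, and hence every $E$-module, is generated by sections. Thus $E$ is an affine cover, and Lemma~\ref{lem:descent}(ii) applies.
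\end{proof}

\subsection{Necessity of the four conditions}

\begin{proposition}\label{prop:necessary}
A flat Hopf algebroid $(A,\cH)$ is locally finite if and only if $\Comod_\cH$ satisfies \textup{(T1)}. Conditions \textup{(T2)--(T4)} always hold in $\Comod_\cH$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:enough}, a finitely generated comodule is a finite sum of images of trace-class morphisms. This gives (T2). By Lemma~\ref{lem:tc}(ii), applied in $\Mod_A$, its underlying module is then finitely generated. The converse is clear, and the first assertion follows.

For (T3), let $X\neq0$ be finitely generated, and let $d$ be the largest dimension of a fibre $X\ot_A\kappa(\mathfrak p)$. The usual $(d+1)$-st exterior power vanishes by Nakayama's lemma, and so does its quotient $\Lambda^{d+1}X$. As a map on $X^{\ot nd}$, the morphism $\delta^n$ commutes with base change. On a fibre with basis $e_1,\dots,e_d$, it sends $(e_1\ot\dots\ot e_d)^{\ot n}$ to the $n$-th power of the generic determinant, which is nonzero.

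For (T4), let $f\colon Y\to X$ have witness $(U,b,t)$, and write $t=\sum_iu_i\ot x_i$. Let $U_n\subseteq U^{\ot n}$ be the invariants of the symmetric group, with the shuffle product on $\bigoplus U_n$. Consider the maps
$$
(u,x)\mapsto\sum_nu^{\ot n}\ot x^n\in\prod_nU_n\ot S^nX,\qquad\qquad(u,x)\mapsto1+u\ot x\in\prod_n\Lambda^nU\ot\Lambda^nX .
$$
They take values in the units of commutative rings, are $A$-balanced, and turn sums in either variable into products. So they extend to homomorphisms on $U\ot X$. The components of degree $n$ of the two images of $t$ are
$$
\sum_{i_1,\dots,i_n}u_{i_1}\ot\dots\ot u_{i_n}\ot x_{i_1}\cdots x_{i_n}
\qquad\text{and}\qquad
\sum_{i_1<\dots<i_n}u_{i_1}\wedge\dots\wedge u_{i_n}\ot x_{i_1}\wedge\dots\wedge x_{i_n},
$$
where the first sum is grouped into orbits of indices. These constructions are functorial in the ring and the modules, and commute with flat base change, in particular along source and target. Since $t$ is coinvariant, both elements are therefore coinvariant. Together with the pairings $S^nY\ot U_n\to A$ and $\Lambda^nY\ot\Lambda^nU\to A$ given by $b^{\ot n}$ and $\det(b(y_i,u_j))$, they witness $S^nf$ and $\Lambda^nf$.
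\end{proof}

\section{Residue categories}\label{sec:residue}
Throughout this section, $\sC$ satisfies (T1) and (T2), and each finitely generated object has a vanishing exterior power. Fix a maximal ideal $\fm$, and let $\sD=\sC_{\one/\fm}$ be the full subcategory of objects killed by $\fm$. It is stable under subquotients, colimits, and $\ot$, and it inherits the three hypotheses. Its unit is simple. In the proofs of this section we work in $\sD$, so that every nonzero morphism to $\one$ is epic.

\subsection{Rigidity}

\begin{lemma}\label{lem:locdual}
Let $D\colon W\to\one$ be epic, and let $\tau\colon W\to Y^\vee\ot Y$ satisfy $D(w)\,y=\tau'(y)\,\tau''$, where $\tau(w)=\tau'\ot\tau''$. Then $Y$ is dualisable.
\end{lemma}

\begin{proof}
Let $\kappa\colon Y^\vee\ot Y\to[Y,Y]$ be the canonical morphism. Transposing the hypothesis gives $D(w)\,\varphi=\varphi(\tau'')\,\tau'$ for $\varphi$ in $Y^\vee$. Hence
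$$
D(w)\,\varphi\ot y=\tau'\ot\kappa(\varphi\ot y)(\tau'').
$$
So the epimorphism $W\ot\ker\kappa\to\ker\kappa$ is zero, and $\kappa$ is monic. By hypothesis, the section $\id_Y$ of $[Y,Y]$ lies in the image of $\kappa$. It therefore lifts to $Y^\vee\ot Y$, which means that $\id_Y$ is trace-class.
\end{proof}

\begin{proposition}\label{prop:rigid}
Every finitely generated object of $\sD$ is dualisable. Consequently, every object of $\sD$ is flat in $\sD$.
\end{proposition}

\begin{proof}
We first establish a form of Cramer's rule. Let $b\colon K\ot U\to\one$ be a pairing such that $K\to U^\vee$ is monic. Let
$$
D_r=\det(b(y_i,u_j))\colon K^{\ot r}\ot U^{\ot r}\to\one,\qquad D_0=\id,
$$
and suppose that $D_n=0$ for some $n$. Choose $r$ with $D_r\neq0$ and $D_{r+1}=0$. Then $D=D_r$ is an epimorphism from $W=K^{\ot r}\ot U^{\ot r}$. Expanding $D_{r+1}$ along its last row and column gives
$$
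D(w)\,b(y,u)=b(y,\tau')\,b(\tau'',u),\qquad\text{where}\quad\tau(w)=\sum_{i,j}(-1)^{i+j}M_{ij}\;u_j\ot y_i
$$
and $M_{ij}$ is the minor omitting $y_i$ and $u_j$. Since $K\to U^\vee$ is monic, we get
\begin{equation}\label{eq:cramer}
D(w)\,y=b(y,\tau')\,\tau''.
\end{equation}

Now let $X$ be finitely generated, and let $f\colon Y\to X$ be an epimorphism with witness $(U,b,t)$ and with $Y$ finitely generated. Then $f$ factors through the image $V$ of $Y\to U^\vee$. As $V$ has a vanishing exterior power, \eqref{eq:cramer} applies to $V\ot U\to\one$. By Lemma~\ref{lem:locdual}, $V$ is dualisable.

Next, let $K=\ker(V\to X)$. The large minors of the pairing $K\ot V^\vee\to\one$ vanish, being restrictions of those of $V\ot V^\vee\to\one$. So \eqref{eq:cramer} gives a new pair $D\colon W\to\one$ and $\tau\colon W\to V^\vee\ot K$ such that
$$
W\ot V\to V,\qquad w\ot v\mapsto D(w)\,v-\tau'(v)\,\tau''
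$$
vanishes on $W\ot K$. It induces $W\to[X,V]\cong X^\vee\ot V\to X^\vee\ot X$, and this morphism satisfies the hypothesis of Lemma~\ref{lem:locdual}. Hence $X$ is dualisable. The last assertion follows from (T1).
\end{proof}

\subsection{Points with values in fields}

\begin{lemma}\label{lem:rational}
If $\sC$ is $\mathbb{Q}$-linear, then every nonzero finitely generated object $Z$ of $\sD$ has a rank.
\end{lemma}

\begin{proof}
Let $d$ be maximal with $L=\Lambda^dZ\neq0$. The evaluation of the dualisable object $L$ is epic, so $L^{\ot n}\neq0$. We use the Schur functors $S_\mu$ of \cite[\S1]{Del2}. Those with more than $d$ rows vanish on $Z$. By Pieri's rule, $L^{\ot n}\cong S_\lambda Z$, where $\lambda$ is the rectangle with $d$ rows and $n$ columns. So a Young symmetriser of shape $\lambda$ is nonzero on $Z^{\ot nd}$. Up to a nonzero scalar, $\delta^n$ is induced by such a symmetriser.
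\end{proof}

\begin{proposition}\label{prop:point}
Suppose that every nonzero finitely generated object of $\sD$ has a rank. Then there are a field $K$ and a tensor functor $\omega_\fm\colon\sC\to\Mod_K$ with $\omega_\fm(\one/\fm)=K$.
\end{proposition}

\begin{proof}
Let $Z$ be a nonzero finitely generated object of rank $d$, and put $L=\Lambda^dZ$. Then $Z$ is dualisable. So is $L$, because it is a quotient of the finitely generated object $Z^{\ot d}$.

We first show that the symmetry of $L\ot L$ is the identity. For $y$ in $Z$ and $u$ in $Z^\vee$, define operators on $\Lambda Z$ by $\mu_yz=z\wedge y$ and $\iota_uz=u(z'')\,z'$. By \eqref{eq:delta}, we have $\iota_u\mu_y+\mu_y\iota_u=u(y)$. Let $D\colon L\ot(Z^\vee)^{\ot d}\to\one$ be the determinant pairing. It is the transpose of $\delta\neq0$, and hence epic. For $w$ in $L$, we compute
$$
\mu_{y_d}\cdots\mu_{y_1}\iota_{u_1}\cdots\iota_{u_d}w
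$$
in two ways. Directly, it equals $D(w,u)\,y$, where $y=y_1\wedge\dots\wedge y_d$ and $u=u_1\ot\dots\ot u_d$. If we move each $\mu_{y_i}$ to the right, where it kills $w$, we get $D(y,u)\,w$. Using the resulting identity three times, we find for $w,y,z$ in $L$ that
$$
D(w,u)\,y\ot z=D(y,u)\,w\ot z=D(z,u)\,w\ot y=D(w,u)\,z\ot y .
$$
As $D$ is epic, the symmetry is trivial. In particular, $S^n(L^\vee)=(L^\vee)^{\ot n}$.

The morphism $\delta$ corresponds to a section $\bar\delta$ of the algebra $(SZ)^{\ot d}\ot S(L^\vee)$. By what we have just seen, $\bar\delta^{\,n}$ corresponds to $\delta^n$, and so it is nonzero for all $n$. Hence
$$
E_Z=\big((SZ)^{\ot d}\ot S(L^\vee)\big)[\bar\delta^{-1}]
$$
is a nonzero algebra, in which the image of $\delta$ generates the unit ideal. Let $\varphi_j\colon Z\to E_Z$ be given by the $j$-th factor $SZ$, and regard it as a section of $E_Z\ot Z^\vee$. Then $\delta(z_1\wedge\dots\wedge z_d)=\det(\varphi_j(z_i))$. For $\psi$ in $Z^\vee$, the determinant of $\varphi_1,\dots,\varphi_d,\psi$ on $z_1,\dots,z_d,z$ vanishes, since $\Lambda^{d+1}Z=0$. Expanding along the row of $z$ expresses $\delta(z_1\wedge\dots\wedge z_d)\ot\psi$ as an $E_Z$-linear combination of the $\varphi_j$. Therefore the $\varphi_j$ generate $E_Z\ot Z^\vee$.

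Form the tensor product of the $E_Z$ over all isomorphism classes of $Z$. It is nonzero, because all objects are flat and each $\one\to E_Z$ is monic. By Zorn's lemma it has a simple quotient algebra $E$. Every nonzero finitely generated object of $\sD$ is of the form $Z^\vee$, by Proposition~\ref{prop:rigid} and Lemma~\ref{lem:tc}(ii). So every $E$-module is generated by sections, and is thus a direct sum of copies of the simple module $E$. It follows that $K=\Gamma(E)$ is a field and $\sD_E\simeq\Mod_K$. Take for $\omega_\fm$ the composite $\sC\to\sD\to\sD_E\simeq\Mod_K$.
\end{proof}

\section{The existence of affine covers}
This section contains the proof of Theorem~\ref{thm:A}. The functors $\omega_\fm$ are in general not exact. They will only be used to see that the flat algebras constructed below are faithful.

\subsection{A Cayley--Hamilton theorem}
The following holds in any tensor category.

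\begin{lemma}\label{lem:CH}
Let $e$ be an endomorphism of an object $Y$ with $\Lambda^{N+1}Y=0$, and assume that $\Lambda^ke$ is trace-class for $1\leq k\leq N$. Then there are $c_0=1$ and $c_1,\dots,c_N\in\Gamma(\one)$ with
$$
\sum_{k=0}^N(-1)^kc_k\,e^{2(N-k)}=0,
$$
such that every tensor functor which kills $e$ also kills $c_1,\dots,c_N$.
\end{lemma}

\begin{proof}
Put $e_k=\Lambda^ke$. Choose a witness for $e_k$, the trivial one if $k=0$, and denote its pairing by $\langle-,-\rangle$ and its section by $u_k\ot w_k$. Thus $e_kz=\langle z,u_k\rangle\,w_k$. Define $c_k\in\Gamma(\one)$ and $Q_k\colon Y\to Y$ by
$$
c_k=\langle e_kw_k,u_k\rangle,\qquad Q_k(y)=\big\langle(e_kw_k\wedge y)',u_k\big\rangle\,(e_kw_k\wedge y)''.
$$
Then $Q_0=\id$ and $Q_N=0$. For $k\geq1$, Eq.~\eqref{eq:delta} and the naturality of $\Delta$ give
$$
c_ky-Q_k(y)=\big\langle e_{k-1}(w_k')\wedge y,u_k\big\rangle\,e(w_k'')
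=\langle w_k',u_{k-1}\rangle\,\langle w_{k-1}\wedge y,u_k\rangle\,e(w_k'').
$$
Now $\langle w_{k-1}\wedge y,u_k\rangle\,w_k=e_k(w_{k-1}\wedge y)=e_{k-1}w_{k-1}\wedge ey$. So the right hand side is $eQ_{k-1}(ey)$, and
$$
Q_k=c_k-e\,Q_{k-1}\,e .
$$
The identity follows by induction. A tensor functor which kills $e$ kills $e^{\ot k}$ for $k\geq1$, hence its quotient $e_k$, and hence $c_k$.
\end{proof}

\subsection{Generic sections}\label{ssec:generic}
If $Z$ is dualisable, then $S(Z^\vee)$ carries the universal section of $Z$. The next lemma gives a flat replacement for it when $Z$ is only finitely generated.

\begin{lemma}\label{lem:generic}
Assume \textup{(T1)}, \textup{(T2)}, and \textup{(T4)}. For every finitely generated $Z$ there are an object $F_Z$ and a section $\xi_Z\in\Gamma(F_Z\ot Z)$ with the following properties.
\begin{enumerate}[\upshape(i)]
\item All $S^nF_Z$ are flat.
\item For every tensor functor $\omega\colon\sC\to\Mod_R$, the module $\omega F_Z$ is projective, and every element of $\omega Z$ is of the form $(\lambda\ot\id)(\omega\xi_Z)$ for some linear form $\lambda\colon\omega F_Z\to R$.
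\end{enumerate}
\end{lemma}

\begin{proof}
Choose finitely generated objects $Z=Z_0,Z_1,\dots$ and trace-class epimorphisms $f_i\colon Z_{i+1}\to Z_i$, with witnesses $t_i\in\Gamma(Z_{i+1}^\vee\ot Z_i)$. Put
$$
F_Z=\varinjlim\big(Z_0^\vee\to Z_1^\vee\to Z_2^\vee\to\cdots\big),
$$
and let $\xi_Z$ be the image of $t_0$. The morphisms $S^n(f_i^\vee)$ are trace-class by (T4), so (i) follows from Lemma~\ref{lem:tc}(i).

For an $R$-module $M$, evaluation and contraction with $t_i$ give maps
$$
\cdots\to\omega Z_{i+1}\ot_RM\to\Hom_R\big(\omega(Z_{i+1}^\vee),M\big)\to\omega Z_i\ot_RM\to\Hom_R\big(\omega(Z_i^\vee),M\big)\to\cdots,
$$
in which the composites of two consecutive maps are induced by the $f_i$. Hence
$$
\Hom_R(\omega F_Z,M)\cong\varprojlim\,(\omega Z_i\ot_RM).
$$
The system on the right has surjective transition maps. For a surjection $M\to M''$ with kernel $M'$, the same is true of the kernels of $\omega Z_i\ot_RM\to\omega Z_i\ot_RM''$, which are quotients of $\omega Z_i\ot_RM'$. So the limit preserves surjections, and $\omega F_Z$ is projective. For $M=R$, the projection of the limit to $\omega Z_0$ is surjective, and it is the map $\lambda\mapsto(\lambda\ot\id)(\omega\xi_Z)$.
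\end{proof}

\begin{lemma}\label{lem:split}
Assume \textup{(T1)}, \textup{(T2)}, and \textup{(T4)}. There is a flat algebra $B$ such that every $B$-algebra $E$ is projective in $\sC_E$, and such that, for every tensor functor $\omega\colon\sC\to\Mod_R$, the $R$-algebra $\omega B$ is the symmetric algebra of a projective module.
\end{lemma}

\begin{proof}
Let $\pi\colon Z\to\one$ be epic with $Z$ finitely generated. Put
$$
x=(F_Z\ot\pi)\circ\xi_Z\in\Gamma(F_Z),\qquad B_\pi=SF_Z/(x-1).
$$
As an object, $B_\pi$ is the colimit of the $S^nF_Z$ along multiplication by $x$, and so it is flat. The section $\xi_Z$ splits $B_\pi\ot\pi$. Since $\omega\pi$ is surjective, Lemma~\ref{lem:generic}(ii) gives a linear form $\lambda$ with $\lambda(\omega x)=1$. Then $\omega F_Z=R\,\omega x\oplus\ker\lambda$ and $\omega B_\pi\cong S(\ker\lambda)$. Let $B$ be the tensor product of the $B_\pi$ over all isomorphism classes of such $\pi$, and apply Lemma~\ref{lem:descent}(i).
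\end{proof}

\subsection{Construction of the cover}\label{ssec:cover}
The two additional properties in the next statement will be needed in \S\ref{sec:artin}.

\begin{theorem}\label{thm:cover}
Let $\sC$ satisfy \textup{(T1)}, \textup{(T2)}, and \textup{(T4)}. Assume that every finitely generated object has a vanishing exterior power, and that every nonzero finitely generated object killed by a maximal ideal has a rank. Then $\sC$ has an affine cover $E$ such that
\begin{enumerate}[\upshape(i)]
\item $\omega E$ is a formally smooth $R$-algebra for every tensor functor $\omega\colon\sC\to\Mod_R$.
\end{enumerate}
If a tensor functor $\omega_0\colon\sC\to\Mod_{R_0}$ is given, then $E$ can be chosen so that, in addition,
\begin{enumerate}
\item[\textup{(ii)}] there is a homomorphism of $R_0$-algebras $\omega_0E\to R_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: generating one object by sections.} Let $B$ be as in Lemma~\ref{lem:split}, and let $X$ be finitely generated. Choose trace-class epimorphisms
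$$
Y_1\xrightarrow{\ g\ }Y\xrightarrow{\ f\ }X
$$
of finitely generated objects, and a witness $(U,b,t)$ for $f$. The functor $\Gamma(B\ot-)$ is exact and preserves direct sums, and $U$ is a quotient of a direct sum of finitely generated objects. So there is a morphism $V\to U$ with $V$ finitely generated such that the image of $t$ in $\Gamma(B\ot U\ot X)$ lifts to a section $\tilde t$ of $B\ot V\ot Y_1$. We also write $b$ for the induced pairing on $Y\ot V$.

For an integer $r=r(X)$ to be fixed below, consider the flat algebra
$$
B_X=B\ot(SF_V)^{\ot r}\ot(SF_{Y_1})^{\ot r}.
$$
The copies of $\xi_V$ and $\xi_{Y_1}$ give sections $v_1,\dots,v_r$ of $B_X\ot V$ and $y_1,\dots,y_r$ of $B_X\ot Y_1$. We now work in $\sC_{B_X}$ and suppress the base change from the notation. Define
$$
s=\tilde t-\sum_{i=1}^rv_i\ot y_i,\qquad h\colon Y\to Y_1,\quad y\mapsto b(y,s')\,s'',\qquad e=g\circ h .
$$
Then $fe(y)=f(y)-\sum_ib(y,v_i)\,fg(y_i)$. Let $Q$ be the quotient of $X$ by the submodule generated by the sections $fg(y_i)$, and let $q\colon Y\to Q$ be the epimorphism induced by $f$. We obtain
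$$
q\circ e=q .
$$
Exterior powers commute with flat base change. Hence $\Lambda^ke=\Lambda^kg\circ\Lambda^kh$ is trace-class, by (T4) for the morphism $g$ of $\sC$, and some exterior power of $Y$ vanishes. Lemma~\ref{lem:CH} now shows that
$$
c_X=\sum_k(-1)^kc_k\in\Gamma(B_X)
$$
kills $Q$. So $B_X[c_X^{-1}]\ot X$ is generated by $r$ sections.

\emph{Step 2: lifting points.} Let $\omega\colon\sC\to\Mod_R$ be a tensor functor such that $\omega Y_1$ is generated by $r$ elements. We claim that every $R$-algebra homomorphism $\beta\colon\omega B\to R$ extends to $\omega(B_X[c_X^{-1}])$. Indeed, $\beta$ specialises $\tilde t$ to an element of $\omega V\ot_R\omega Y_1$, which can be written as $\sum_{i=1}^r\bar v_i\ot\bar y_i$. By Lemma~\ref{lem:generic}(ii), we can extend $\beta$ to $\omega B_X$ in such a way that $v_i$ and $y_i$ specialise to $\bar v_i$ and $\bar y_i$. The tensor functor
$$
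\sC_{B_X}\to\Mod_R,\qquad M\mapsto R\ot_{\omega B_X}\omega M
$$
then kills $s$, and hence $e$. By Lemma~\ref{lem:CH}, it sends $c_X$ to $1$. This proves the claim.

\emph{Step 3: the cover.} Choose $r(X)$ so large that $\Lambda^{r(X)+1}Y_1=0$. If $\omega_0$ is given, arrange also that $\omega_0Y_1$ is generated by $r(X)$ elements. This is possible, because $\omega_0Y_1$ is finitely generated by (T2) and Lemma~\ref{lem:tc}(ii). Let $E$ be the tensor product over $B$ of the algebras $B_X[c_X^{-1}]$, for all isomorphism classes of finitely generated $X$.

The algebra $E$ is a localisation of a tensor product of $B$ and of algebras $SF_Z$. So it is flat, and each $\omega E$ is a localisation of the symmetric algebra of a projective module, which gives (i). By Lemma~\ref{lem:split} and Step 1, $E$ is a finitely generated projective generator of $\sC_E$. As $\omega_0B$ has an augmentation, Step 2 gives (ii).

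It remains to prove faithfulness. Let $\fm$ be a maximal ideal, and let $\omega_\fm\colon\sC\to\Mod_K$ be as in Proposition~\ref{prop:point}. For each $X$, the antisymmetriser vanishes on $(\omega_\fm Y_1)^{\ot(r(X)+1)}$, so that $\dim_K\omega_\fm Y_1\leq r(X)$. By Step 2 there is a homomorphism $\omega_\fm E\to K$. Thus
$$
\omega_\fm\big(E\ot(\one/\fm)\big)=\omega_\fm E\neq0,
$$
and $E$ is faithfully flat by Lemma~\ref{lem:tc}(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The conditions are necessary by Proposition~\ref{prop:necessary}. If they hold, then $\sC$ has an affine cover by Theorem~\ref{thm:cover}. By Lemma~\ref{lem:descent}(ii), $\sC\simeq\Comod_\cH$ for a flat Hopf algebroid, which is locally finite by Proposition~\ref{prop:necessary}.

If $\sC$ is $\mathbb{Q}$-linear, then $S^nf$ and $\Lambda^nf$ are retracts of $f^{\ot n}$, so that (T4) holds. Moreover, by Lemma~\ref{lem:rational}, the hypothesis on ranks in Theorem~\ref{thm:cover} follows from the other hypotheses.
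\end{proof}

\section{Algebraic stacks of finite type}\label{sec:artin}
In this section we deduce Theorem~\ref{thm:C} from the formal smoothness of the covers just constructed.

\subsection{Artin's criterion}
We use the following form of it, obtained by combining \cite[Tags 07Y4 and 0CXU]{Stacks}. A stack $\sX$ over a noetherian G-ring $\Bbbk$ is algebraic and locally of finite type if it has these properties:
\begin{enumerate}[(a)]
\item its diagonal is representable, and it preserves filtered colimits of $\Bbbk$-algebras;
\item $\sX(R_1\times_{R_0}R_2)\to\sX(R_1)\times_{\sX(R_0)}\sX(R_2)$ is an equivalence whenever $R_2\to R_0$ is surjective with kernel of square zero;
\item $\sX(\varprojlim R_n)\to\varprojlim\sX(R_n)$ is an equivalence for every tower $\cdots\to R_2\to R_1$ of surjections with nilpotent kernels;
\item at every point with values in a field of finite type over $\Bbbk$, the tangent space and the space of infinitesimal automorphisms are finite-dimensional.
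\end{enumerate}

\subsection{Algebraicity of the stack of tensor functors}
By Tannaka duality \cite[Thm.~1.0.3(2)]{Ste}, if $\sC\simeq\Comod_\cH$ for a flat Hopf algebroid $(A,\cH)$ over $\Bbbk$, then $\sX_\sC$ is the fpqc stack presented by $(A,\cH)$.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
An algebraic stack of finite type with affine diagonal is an fpqc stack \cite[Cor.~10.7]{LMB}. It is presented by a flat Hopf algebroid with noetherian base, and it preserves filtered colimits. So the conditions are necessary.

Assume that they hold, and put $\sX=\sX_\sC$. By Theorem~\ref{thm:A}, $\sX$ is a stack with affine diagonal which is covered by an affine scheme, and its category of quasi-coherent sheaves is $\sC$. Property (a) holds, and it suffices to check (b)--(d).

An affine cover $E$ gives a morphism $p_E\colon\Spec\Gamma(E)\to\sX$. Lifts of $\omega\in\sX(R)$ along $p_E$ are extensions of $\omega$ to $\sC_E\simeq\Mod_{\Gamma(E)}$, that is, $R$-algebra homomorphisms $\omega E\to R$. Theorem~\ref{thm:cover} thus says that every point of $\sX$, with values in any ring, lifts along some formally smooth $p_E$.

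The functors in (b) and (c) are fully faithful because the diagonal is affine. Given an object of the target of either functor, lift its component over $R_1$ along a formally smooth $p_E$. This lift extends compatibly to $R_0$ and $R_2$ in case (b), and to all $R_n$ in case (c). We obtain a homomorphism from $\Gamma(E)$ to the limit ring, and its image under $p_E$ is the required point.

For (d), let $\omega\in\sX(K)$. Its automorphism group is an affine $K$-scheme which preserves filtered colimits, and so is of finite type. For a vector space $V$, let $T(V)$ be the set of isomorphism classes of lifts of $\omega$ to the trivial square-zero extension $K\oplus V$. The functor $T$ is $K$-linear by (b) and preserves filtered colimits by (a). Hence $T(V)=T(K)\ot_KV$. By (c), applied to the tower $K\oplus K^n$, the map
$$
T(K)\ot_K\prod_{\mathbb{N}}K\longrightarrow\prod_{\mathbb{N}}T(K)
$$
is surjective. So every sequence in $T(K)$ lies in a finite-dimensional subspace, and $T(K)$ is finite-dimensional.
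\end{proof}

\appendix
\section{Some examples concerning the hypotheses}
The first four examples show that each of (T1)--(T4) can fail while the other three hold. Here $k$ denotes a field.

\begin{example}
The category $\prod_{\mathbb{N}}\Mod_k$ satisfies (T2)--(T4), but its unit is not finitely generated.
\end{example}

\begin{example}
Quasi-coherent sheaves on the affine plane with doubled origin satisfy (T1). They satisfy (T3) and (T4) by the local arguments of Proposition~\ref{prop:necessary}. A trace-class morphism out of a coherent sheaf $Y$ factors through $Y^{\vee\vee}$. This sheaf is locally free, hence pulled back from the affine plane, and hence generated by sections. The ideal of one of the two origins is not generated by sections. So (T2) fails.
\end{example}

\begin{example}
In characteristic $5$, let $X$ be the simple object of the Verlinde category which comes from the Jordan block of size $3$. Direct sums of copies of $\one$ and $X$ form a semisimple tensor category, which satisfies (T1), (T2), and (T4). As $\Lambda^4X=0$, every finitely generated object has a vanishing exterior power. But $S^3X=0$ by \cite[Prop.~2.4]{EOV}, and so $X$ has no rank.
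\end{example}

\begin{example}
Let $k$ have odd characteristic $p$, let $G$ be cyclic of order $p$, and let $\mathscr{P}$ be the category of finite direct sums of the $G$-modules $k$ and $kG$. Let $\sC$ be the category of $k$-linear presheaves on $\mathscr{P}$, with Day convolution. The representable objects are dualisable and finitely generated, so (T1) and (T2) hold. The forgetful functor and the Brauer quotient are symmetric monoidal on $\mathscr{P}$. They extend to tensor functors
$$
\omega_0X=X(kG),\qquad\omega_1X=\operatorname{coker}\big(X(kG)\to X(k)\big).
$$
Together they detect zero objects, and they commute with $\Lambda^n$ since $p$ is odd. So a nonzero finitely generated $X$ has rank $\max(\dim\omega_0X,\dim\omega_1X)$, and (T3) holds.

In a category of comodules, the image of the evaluation of a dualisable object is generated by a coinvariant idempotent. Here $\Gamma(\one)=k$, whereas the image of the evaluation of $kG$ is neither $0$ nor $\one$, because $\omega_0(kG)\neq0$ and $\omega_1(kG)=0$. So $\sC$ is not a category of comodules, and (T4) fails by Theorem~\ref{thm:A}.
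\end{example}

\begin{example}\label{ex:interval}
Let $C\to[0,1]$ be a continuous surjection from the Cantor set. The locally constant $k$-valued functions on $C$ and on $C\times_{[0,1]}C$ form a flat Hopf algebroid $(A,\cH)$. Subcomodules of $A$ correspond to open subsets of $[0,1]$, and the finitely generated ones to those which are also closed. Hence $(A,\cH)$ is not locally finite. It is covered by Theorem~\ref{thm:B}, but not by Theorem~\ref{thm:A}.
\end{example}

\end{document}
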